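# Estimating the entropy of disordered spin systems from logarithmically many samples

Claude

*Autonomous unpublished manuscript*

## Abstract

The entropy of a spin system is often estimated by training a model on sampled configurations and reading off its validation loss. This paper gives estimators that provably need far fewer samples, at every positive temperature and with unknown bounded couplings. First, for independent disorder of unknown law on a known bounded-degree graph, $O(\ln(1/\varepsilon))$ configurations of a large system determine the entropy per site to within $\varepsilon$, and this order is optimal. The same configurations determine the entropy curve at other temperatures. Second, for smoothly distributed disorder, the validation cross-entropy of every normalized model needs $\Omega(1/\varepsilon)$ training samples, which is exponentially more. Third, for arbitrary couplings on $\mathbb Z^d$, $O(\varepsilon^{-1/2})$ samples suffice in the thermodynamic limit. The single-temperature statements assume that the energy per site is self-averaging.

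## 1 Introduction

Entropy is not the thermal average of a known local observable, so it cannot be read directly from snapshots of a system. The difficulty is greatest when the Hamiltonian is unknown and differs from place to place.

Consider a spin glass on $L$ sites, of which we hold $N$ configurations. Each coupling is determined only to within about $N^{-1/2}$, however large $L$ is. A model fitted to these data pays for the uncertainty with an excess loss of order $1/N$ per site. We show that the entropy itself can be found much more accurately.

Huang [1] proposed that the cross-entropy loss of an optimum autoencoder estimates the entropy, and tested this on three models. The derivation in [1] treats the decoder output as a normalized distribution, although that output depends on the sample through the encoder. The loss can therefore fall below the entropy. For $L$ fair coins, an autoencoder that copies $k$ of them has loss arbitrarily close to $(1-k/L)\ln2$.

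Janik [2] avoids this problem by using the held-out loss of a chain of classifiers. He extrapolates it in $1/N$ and leaves the true dependence on $N$ as an open problem. Other estimators use compression [3, 4], mutual information [5], discrete diffusion [6] or stochastic interpolants [7]. We know of no error bound for these methods that is uniform in $L$ and holds at all temperatures. The $1/N$ bias of fitted maximum-entropy models has been computed for a fixed model as $N\to\infty$ [8]. Minimax estimators for unstructured distributions [9, 10] need of order $2^L/L$ samples.

Our method uses several known ideas. Polynomial approximation and moment-matching lower bounds come from [9, 10]. Tian, Kong and Valiant [11] learn the law of many *independent* coins by matching moments. Conditioning on the surroundings of a patch goes back to Besag [12], and our local statistic is built on inverse binomial sampling [13]. Replacing couplings one at a time is Lindeberg's argument, as used for spin glasses in [14]. The closest work on inferring disorder is by Yasuda and Obuchi [15], who fit parametric laws with the replica method and a Plefka expansion. Paul, Schuster and Alicea [16] recover moments of the disorder from structure factors at high temperature.

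This paper makes three contributions. First, for independent disorder we construct an estimator whose error in the thermodynamic limit is $e^{-\Theta(N)}$, and prove that this is optimal. No decay of correlations is assumed, so critical, ordered and glassy regimes are all covered. Second, we prove that every validation cross-entropy has bias at least of order $1/N$. Third, we obtain error $O(N^{-2})$ on lattices with no assumption on the distribution of the couplings. All proofs are in the Appendix.

## 2 Analytical Results

We consider $L$ spins $s_i=\pm1$ with distribution

$$
P_\theta(s)=\frac1{Z(\theta)}\exp\Big(\sum_{A\in\mathcal E}\theta_As_A\Big),\qquad s_A=\prod_{i\in A}s_i. \tag{2.1}
$$

Here $\mathcal E$ is a known family of distinct nonempty sets of sites, called *terms*, which includes all single sites. Each term has at most $\Delta$ sites, and each site lies in at most $\Delta$ terms.

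The couplings $\theta_A$ are unknown. They absorb the inverse temperature and satisfy $|\theta_A|\le b$ for a known $b\ge1$. Couplings may vanish, so on a lattice we need only upper bounds on their range and strength. The data are $N$ independent samples from the same $P_\theta$.

Per site, define

$$
\varphi(\theta)=\frac{\ln Z(\theta)}L,\qquad u(\theta)=\frac1L\sum_A\theta_A\langle s_A\rangle,\qquad c_V(\theta)=\frac1L\operatorname{Var}_\theta\Big(\sum_A\theta_As_A\Big).
$$

The entropy per site is $S=\varphi-u$, and $c_V$ is the specific heat. The positive constants $c,C$ may change from line to line. They depend only on $\Delta$ and $b$, and on $d$ or $\beta_0$ where these appear.

We say that the disorder is *independent* if the couplings are independent and $\mathcal E$ is divided into $R$ known classes $\mathcal E_r$, with the couplings in class $r$ sharing an unknown law $\nu_r$ on $[-b,b]$. Single sites do not share a class with larger terms. Edwards–Anderson and random-field models with bounded disorder have $R=2$. The square and triangular antiferromagnets of [1] are cases in which the laws are point masses.

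**A local statistic.** For a term $A$, let $B_A$ be the union of the terms containing $A$. Let $\partial B_A$ be the set of outside sites that share a term with $B_A$. Then $|B_A|\le\Delta^2$ and $|\partial B_A|\le\Delta^4$.

Take $n$ samples and an integer $D\le n2^{-\Delta^4}$. Find the most frequent pattern on $\partial B_A$, breaking ties by a fixed rule. Keep the first $D$ samples that show it, and call their restrictions to $B_A$ by $x^1,\dots,x^D$. Define

$$
Y(x^1,\dots,x^j)=-\frac1{j\,2^{|B_A|}}\sum_{x\in\{\pm1\}^{B_A}\setminus\{x^1,\dots,x^j\}}x_A,
$$

$$
U_{A,k}=\sum_{0=t_0<t_1<\dots<t_k\le D}\ \prod_{l=1}^kY(x^{t_{l-1}+1},\dots,x^{t_l}). \tag{2.2}
$$

The coupling $\theta_A$ is a linear combination of the losses of an ideal decoder that reconstructs the masked patch $B_A$ from its surroundings. The statistic $Y$ measures these losses through the patterns not yet seen, without any training. The statistic $U_{A,k}$ is a very noisy estimate of $\theta_A^k$, but its bias is exponentially small in $D$.

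Throughout, we set

$$
p_0=2^{-\Delta^2}e^{-2b\Delta^3},\qquad a=2\ln\frac1{p_0},\qquad K=\Big\lfloor\frac{D\ln(1+p_0)}{2\ln(3a)}\Big\rfloor. \tag{2.3}
$$

**The estimator.** Take $n=\lfloor N/2\rfloor$ and $D=\lfloor\min\{n2^{-\Delta^4},\frac18\log_2(L/R)\}\rfloor$. If $K<1$, all estimates are set to zero. Otherwise:

1. *Encode.* Using the first $n$ samples, let $\hat M_{r,k}$ be the average of $U_{A,k}$ over $A\in\mathcal E_r$, for $1\le k\le K$.
2. *Decode.* Choose a law $\hat\nu_r$ on $[-b,b]$ that minimizes $\max_{k\le K}|\int x^k\,d\hat\nu_r-\hat M_{r,k}|$.
3. *Evaluate.* For any laws $\nu=(\nu_r)$, let $\Phi_\nu(\beta)$ be the average of $\varphi(\beta\theta')$ over independent couplings $\theta'$ drawn from $\nu$. Let $\bar s_A$ be the mean of $s_A$ over the remaining $N-n$ samples. Output

$$
\hat S=\Phi_{\hat\nu}(1)-\frac1L\sum_AU_{A,1}\bar s_A,\qquad \tilde S(\beta)=\Phi_{\hat\nu}(\beta)-\beta\Phi_{\hat\nu}'(\beta). \tag{2.4}
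$$

The first output estimates the entropy at the temperature of the data. The second estimates it at $1/\beta$ times that temperature.

**Theorem 1.** *Fix $\beta_0\ge1$. There are $c,C>0$ such that the following hold for all independent disorder and all $N,L$, with $\eta=e^{-cN}+(R/L)^c$:*

$$
\begin{aligned}
&\text{(a)}\quad \mathbb E\,|\Phi_{\hat\nu}(\beta)-\varphi(\beta\theta)|\le C\eta\qquad(0\le\beta\le\beta_0),\\
&\text{(b)}\quad \mathbb E\,|\hat S-S(\theta)|\le C\eta+C\,\mathbb E\sqrt{c_V(\theta)/(NL)},\\
&\text{(c)}\quad \mathbb E\int_0^{\beta_0}|\tilde S(\beta)-S(\beta\theta)|\,d\beta\le C\eta.
\end{aligned}
$$

*Expectations are over the couplings and the samples.*

The last term of (b) is the ordinary sampling error of the mean energy. It vanishes as $L\to\infty$ whenever the energy per site is self-averaging, that is, when $c_V=o(L)$. It is of order $(NL)^{-1/2}$ at most temperatures. Indeed, $c_V(\beta\theta)=\beta^2\partial_\beta^2\varphi(\beta\theta)$ gives $\int_0^{\beta_0}c_V(\beta\theta)\,d\beta\le\beta_0^2b\Delta$.

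Parts (a) and (c) have no such term. By (c), samples from one temperature recover the whole entropy curve, whereas [1] and [2] use new samples at each temperature.

**The coin toss.** The exponential rate cannot be improved. The obstruction already appears in the coin-toss model of [1], once the coins have different biases.

**Theorem 2.** *For every $\mathcal E$, every division into classes, and every estimator $S^*$ based on $N$ samples, there is independent disorder with $c_V\le1$ for which*

$$
\mathbb E\,|S^*-S(\theta)|\ge\frac{(2e)^{-N-2}}{(N+2)^2}.
$$

Thus, for systems with $L/R\ge\varepsilon^{-C}$ and $\mathbb Ec_V\le\varepsilon^2L$, the minimax number of samples for error $\varepsilon$ is $\Theta(\ln(1/\varepsilon))$.

**Validation losses.** We now compare this with the loss of a trained model.

**Theorem 3.** *Suppose the couplings are independent. Suppose also that every site lies in a term whose coupling has an absolutely continuous density $\pi$ on $[-b,b]$, with $\pi(\pm b)=0$ and $\int\pi'^2/\pi\le I_0$. Let $q$ be any probability distribution on $\{\pm1\}^L$ computed from $N$ samples, and let $X$ be a fresh sample. Then*

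$$
\mathbb E\Big[-\frac1L\ln q(X)\Big]-\mathbb E\,S(\theta)\ge\frac1{2\Delta^2\cosh^4(b\Delta)\,(N+1+I_0)}.
$$

The bound holds for every architecture, even if the learner knows the disorder laws. It covers the cross-validated loss of [2], autoregressive networks, variational upper bounds on the negative log-likelihood, and the lossless code length of a held-out sample. All of these need $\Omega(1/\varepsilon)$ samples on systems where (2.4) needs $O(\ln(1/\varepsilon))$. The bound does not apply to estimators that are neither cross-entropies nor upper bounds on them.

**Arbitrary couplings.** On a lattice, the $1/N$ barrier can be passed with no assumption on the disorder.

**Theorem 4.** *Let the sites form a cube in $\mathbb Z^d$, with free or periodic boundary, and let every term have diameter at most $\Delta$. There is an estimator $S^\circ$ such that, for every $\theta\in[-b,b]^{\mathcal E}$,*

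$$
\mathbb E\,|S^\circ-S(\theta)|\le\frac C{N^2}+\frac{\exp(CN^{2d+1})}{\sqrt L}+C\sqrt{\frac{c_V(\theta)}{NL}}.
$$

If $L\to\infty$ with $c_V=o(L)$, only the first term remains.

## 3 Conclusion

The entropy of a disordered system is easier to estimate than its distribution is to learn. A validation loss is charged for the error in every coupling. Under independent disorder, however, the free energy depends almost entirely on a few moments of the couplings. These form a code of length $O(\ln(1/\varepsilon))$ per class, and they can be measured by averaging over space rather than over samples.

These results concern scaling. The constants deteriorate quickly with $b$ and $\Delta$, and we make no claim about performance on small lattices. Unlike [1], we assume known bounds on the range and strength of the interactions.

Step 3 of the estimator requires a partition function, which may be expensive on a general graph. In the setting of Theorem 4, one can draw a single $\theta'$, cut the cube into boxes of side $O(1/\varepsilon)$ and use transfer matrices. This takes time $L\exp(O(\varepsilon^{1-d}))$ and adds error $O(\varepsilon+L^{-1/2})$.

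Theorem 1 needs only polynomially large $L$, but Theorem 4 needs exponentially large $L$. We do not know whether that requirement, or the rate $N^{-2}$, can be improved.

## 4 Appendix

From (2.3) we have $K\le D$, $b\le a$, and

$$
(3a)^K\le(1+p_0)^{D/2}\le2^{D/2}. \tag{4.1}
$$

Call terms $A,A'$ *close* if some term meets both $B_A$ and $B_{A'}$. This includes the case where the two sets intersect. Each term is close to at most $C$ others. If $A$ and $A'$ are not close, then $B_{A'}\cup\partial B_{A'}$ is disjoint from $B_A$.

**Lemma 1.** *Fix $\theta$. Let $\mathcal G_A$ be generated by the spins outside $B_A$ in all $n$ samples. Then*

$$
|U_{A,k}|\le2^D,\qquad \big|\mathbb E[U_{A,k}\mid\mathcal G_A]-\theta_A^k\big|\le a^k(1+p_0)^{-D}.
$$

*Proof.* The sum (2.2) has $\binom Dk$ summands, and $|Y|\le1$. This gives the first bound.

Write $B=B_A$. The choice of the $D$ samples is $\mathcal G_A$-measurable. Given $\mathcal G_A$, the patterns $x^1,\dots,x^D$ are therefore independent, with common law

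$$
p(x)\propto\exp\Big(\sum_{A'\cap B\ne\emptyset}\theta_{A'}\,s_{A'\setminus B}\,x_{A'\cap B}\Big),
$$

where $s$ is the chosen boundary pattern. At most $\Delta^3$ terms meet $B$, so $p(x)\ge p_0$.

If $A'\cap B=A$, then $A'$ contains $A$. Hence $A'\subset B$ by the definition of $B$, and so $A'=A$. Orthogonality of the monomials and the series for the logarithm now give

$$
\theta_A=2^{-|B|}\sum_xx_A\ln p(x)=\sum_{j\ge1}y_j,\qquad y_j=-\frac{2^{-|B|}}j\sum_xx_A(1-p(x))^j.
$$

Here $y_j$ is the conditional mean of $Y$ on $j$ samples, and $|y_j|\le(1-p_0)^j/j$. The factors in (2.2) use disjoint samples, so

$$
\mathbb E[U_{A,k}\mid\mathcal G_A]=\sum_{j_1+\dots+j_k\le D}y_{j_1}\cdots y_{j_k}.
$$

The same sum without the restriction equals $\theta_A^k$. The omitted part is at most

$$
(1+p_0)^{-D}\Big(\sum_{j\ge1}\frac{(1+p_0)^j(1-p_0)^j}j\Big)^k=(1+p_0)^{-D}a^k.\qquad\square
$$

The next lemma shows that the noise averages out over space, even in the presence of long-range order.

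**Lemma 2.** *For fixed $\theta$, any $\mathcal F\subset\mathcal E$ and any fixed weights $w_A\in[-1,1]$,*

$$
\mathbb E\Big|\sum_{A\in\mathcal F}w_A(U_{A,k}-\theta_A^k)\Big|\le|\mathcal F|\,a^k(1+p_0)^{-D}+C2^D\sqrt{|\mathcal F|}.
$$

*Proof.* Put $\xi_A=U_{A,k}-\mathbb E[U_{A,k}\mid\mathcal G_A]$. This variable depends only on the spins in $B_A\cup\partial B_A$, and $|\xi_A|\le2^{D+1}$.

If $A'$ is not close to $A$, then $\xi_{A'}$ is $\mathcal G_A$-measurable, so $\mathbb E\,\xi_A\xi_{A'}=0$. Hence $\mathbb E(\sum w_A\xi_A)^2\le C4^D|\mathcal F|$. Lemma 1 bounds the remaining bias. $\square$

We next compare two disorder laws. Let $T_k$ be the Chebyshev polynomials. The recursion $T_{k+1}=2xT_k-T_{k-1}$ and $b\ge1$ show that the absolute values of the coefficients of $T_k(x/b)$ sum to at most $3^k$.

**Lemma 3.** *There is $\rho=\rho(b,\beta_0)>1$ with the following property. If the first $K$ moments of $\nu_r$ and $\nu_r'$ differ by at most $\delta_r$ for each $r$, then for $0\le\beta\le\beta_0+1$,*

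$$
|\Phi_\nu(\beta)-\Phi_{\nu'}(\beta)|\le\frac CL\sum_r|\mathcal E_r|\,(\rho^{-K}+3^K\delta_r).
$$

*Proof.* Fix all couplings except $\theta_A=x$. Up to an additive constant, $\ln Z(\beta\theta)$ equals

$$
f(x)=\ln\big(\alpha e^{\beta x}+(1-\alpha)e^{-\beta x}\big)
$$

for some $\alpha\in[0,1]$.

In the strip $|\operatorname{Im}x|\le1/(\beta_0+1)$, the argument of the logarithm has real part at least $\cos(1)\,e^{-\beta|\operatorname{Re}x|}$ and modulus at most $e^{\beta|\operatorname{Re}x|}$. Thus $f$ is analytic and bounded by $C$ in a fixed ellipse with foci $\pm b$, uniformly in $\alpha$ and $\beta$. Bernstein's theorem [17, Theorem 8.1] gives $f(x)=\sum_kf_kT_k(x/b)$ with $|f_k|\le C\rho^{-k}$.

Integrate this series against $\nu_r-\nu_r'$. The terms with $k\le K$ contribute at most $C3^K\delta_r$, and the others at most $C\rho^{-K}$.

Now change the laws of the couplings from $\nu$ to $\nu'$ one at a time. At each step the coupling being changed is independent of the rest, so the bound applies conditionally on them. Summing over the steps proves the lemma. $\square$

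**Proof of Theorem 1.** If $K<1$, then $N$ or $L/R$ is bounded. In that case $\eta$ is bounded below and the claims are trivial, so assume $K\ge1$.

(a) Let $M_{r,k}$ be the moments of $\nu_r$. The average of $\theta_A^k$ over $\mathcal E_r$ has mean $M_{r,k}$ and standard deviation at most $b^k|\mathcal E_r|^{-1/2}$. With Lemma 2, this gives

$$
\mathbb E|\hat M_{r,k}-M_{r,k}|\le a^k(1+p_0)^{-D}+(C2^D+b^k)\,|\mathcal E_r|^{-1/2}.
$$

The true law $\nu_r$ is a candidate in Step 2. Hence the first $K$ moments of $\hat\nu_r$ and $\nu_r$ differ by at most $\delta_r=2\max_k|\hat M_{r,k}-M_{r,k}|$. Bounding the maximum by the sum and using (4.1),

$$
3^K\,\mathbb E\delta_r\le CD\big[(1+p_0)^{-D/2}+2^{3D/2}|\mathcal E_r|^{-1/2}\big].
$$

We have $\sum_r|\mathcal E_r|\le\Delta L$ and $\sum_r|\mathcal E_r|^{1/2}\le\sqrt{R\Delta L}$. Lemma 3 therefore yields

$$
\mathbb E|\Phi_{\hat\nu}(\beta)-\Phi_\nu(\beta)|\le C\big(e^{-cD}+4^D\sqrt{R/L}\big)\le C\eta.
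$$

The last step uses $4^D\le(L/R)^{1/4}$ and the definition of $D$.

Changing one coupling changes $\varphi(\beta\theta)$ by at most $2\beta b/L$. The Efron–Stein inequality then gives $\mathbb E|\varphi(\beta\theta)-\Phi_\nu(\beta)|\le CL^{-1/2}$. This proves (a), in fact for all $\beta\le\beta_0+1$.

(b) Write $\hat u=L^{-1}\sum_AU_{A,1}\bar s_A$, so that

$$
\hat u-u=\frac1L\sum_A(U_{A,1}-\theta_A)\bar s_A+\frac1L\sum_A\theta_A(\bar s_A-\langle s_A\rangle).
$$

Given $\theta$, the weights $\bar s_A$ are independent of the first $n$ samples, so Lemma 2 applies to the first sum. The second sum is centered and has variance $c_V/((N-n)L)$. Hence

$$
\mathbb E\big[\,|\hat u-u|\ \big|\ \theta\big]\le C(1+p_0)^{-D}+C2^DL^{-1/2}+\sqrt{2c_V/(NL)}. \tag{4.2}
$$

Together with (a) at $\beta=1$, this proves (b).

(c) Put $f(\beta)=\varphi(\beta\theta)$ and $g(\beta)=\Phi_{\hat\nu}(\beta)$. Both are convex, with derivatives in $[0,b\Delta]$ for $\beta\ge0$. For $0<h\le1$, convexity gives

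$$
f'(\beta)\le\frac{f(\beta+h)-f(\beta)}h\le g'(\beta+h)+\frac{|f-g|(\beta)+|f-g|(\beta+h)}h.
$$

The same holds with $f$ and $g$ exchanged. Also $\int_0^{\beta_0}[g'(\beta+h)-g'(\beta)]\,d\beta\le hb\Delta$, and likewise for $f$. By (a),

$$
\mathbb E\int_0^{\beta_0}|f'-g'|\,d\beta\le C(h+\eta/h).
$$

Take $h=\min\{1,\sqrt\eta\}$. Since $S(\beta\theta)-\tilde S(\beta)=(f-g)-\beta(f'-g')$, part (c) follows after halving $c$. $\square$

**Proof of Theorem 2.** Set all couplings other than the fields to zero, and write $y_i=\tanh\theta_{\{i\}}$. Then

$$
S=\ln2-\frac1L\sum_ig(y_i),\qquad g(y)=\sum_{l\ge1}\frac{y^{2l}}{2l(2l-1)}.
$$

Let $m$ be the even number in $\{N+1,N+2\}$. Give the point $z_j=-\frac12+\frac jm$ the weight $2^{1-m}\binom mj$, for $0\le j\le m$. The even $j$ define one probability law for $y_i$, and the odd $j$ define another. Under both, $|\theta_{\{i\}}|<1$ and $c_V\le1$.

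An $m$-th finite difference annihilates polynomials of degree less than $m$. The probability of the $N$ observations at site $i$ is $\prod_t(1+s_i^ty_i)/2$, a polynomial of degree $N$ in $y_i$. The sites are independent, so the data have exactly the same distribution under the two laws.

The series for $g$ shows that $g^{(m)}\ge(m-2)!$ on $(-1,1)$. By the mean value theorem for finite differences, the two values of $\mathbb ES$ differ by

$$
2^{1-m}\sum_j(-1)^j\binom mjg(z_j)\ge2^{1-m}m^{-m}(m-2)!\ge\frac{2(2e)^{-m}}{m^2}.
$$

Any integrable estimator has the same mean under both laws. Under one of them, its expected error is therefore at least half of this difference. $\square$

**Proof of Theorem 3.** Let $\mathcal D$ denote the training samples. Gibbs' inequality gives

$$
\mathbb E[-\ln q(X)]\ge H(X\mid\mathcal D)=L\,\mathbb ES(\theta)+I(\theta;X\mid\mathcal D).
$$

Greedily choose a set $W$ of at least $L/\Delta^2$ sites, no two of which share a term. Expand the mutual information by the chain rule, revealing the spins outside $W$ first.

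For $i\in W$, let $\mathcal H_i$ consist of $\mathcal D$ and the spins revealed before $i$. Given $\theta$ and $\mathcal H_i$, the spin $X_i$ has mean $\mu_i=\tanh(\sum_{A\ni i}\theta_AX_{A\setminus\{i\}})$. Pinsker's inequality gives

$$
I(\theta;X_i\mid\mathcal H_i)\ge\tfrac12\,\mathbb E\operatorname{Var}(\mu_i\mid\mathcal H_i).
$$

Choose a term $A\ni i$ as in the hypothesis. Let $\mathcal H'$ consist of $\mathcal D$, $X$ and all couplings except $\theta_A$. Conditioning on $\mathcal H'$ can only decrease the expected variance. Given $\mathcal H'$, the mean $\mu_i$ is a monotone function of $\theta_A$ whose slope has modulus at least $\cosh^{-2}(b\Delta)$. Hence

$$
\mathbb E\operatorname{Var}(\mu_i\mid\mathcal H_i)\ge\cosh^{-4}(b\Delta)\,\mathbb E\operatorname{Var}(\theta_A\mid\mathcal H').
$$

The van Trees inequality [18] states that, for a prior as in the hypothesis, every estimator has mean squared error at least $1/(\mathbb EI+I_0)$, where $I$ is the Fisher information of the data. We apply it with the other couplings fixed, so that $I=(N+1)\operatorname{Var}_\theta(s_A)\le N+1$. It gives $\mathbb E\operatorname{Var}(\theta_A\mid\mathcal H')\ge1/(N+1+I_0)$. Summing over $i\in W$ completes the proof. $\square$

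**Proof of Theorem 4.** We may assume that $N$ exceeds a large constant and that $L\ge N^{2d}$, since otherwise the estimate $0$ satisfies the bound. Inequality (4.2), with $D=\lfloor\lfloor N/2\rfloor2^{-\Delta^4}\rfloor$, estimates $u$ within the stated error. It remains to estimate $\varphi$.

*Boxes.* Cut the cube into at most $CL/\ell^d$ boxes $Q$ with sides at most $\ell=N^2$. Let $F_Q(\theta)$ be the log-partition function of the sites and terms inside $Q$. It depends on at most $V=\Delta\ell^d$ couplings and satisfies $\|F_Q\|_\infty\le CV$. Its first and second derivatives in any one coupling are bounded by $1$. At most $CL/\ell$ terms are cut, so

$$
\Big|\varphi-\frac1L\sum_QF_Q\Big|\le\frac C{N^2}. \tag{4.3}
$$

*Groups of samples.* Colour the terms with $\chi\le C$ colours so that distinct close terms have different colours. Give each colour its own group of $n=\lfloor N/\chi\rfloor$ samples. Compute $U_{A,k}$ from the group belonging to the colour of $A$, with $D=\lfloor n2^{-\Delta^4}\rfloor$ and $K$ as in (2.3). Then $K\ge cN$. Set $U_{A,0}=1$.

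*Polynomial approximation.* The Jackson kernel [19, Chapter 7] is an even, nonnegative trigonometric polynomial $\kappa$ of degree at most $K$, with $\int_{-\pi}^\pi\kappa=1$ and $\int_{-\pi}^\pi t^2\kappa(t)\,dt\le C/K^2$. Define

$$
(\mathcal Jf)(b\cos\omega)=\int_{-\pi}^\pi f(b\cos(\omega+t))\,\kappa(t)\,dt.
$$

Then $\mathcal Jf$ is a polynomial of degree at most $K$, and $f\mapsto\mathcal Jf(x)$ is integration against a probability measure $j_x$ on $[-b,b]$. Because $\kappa$ is even, Taylor's formula gives

$$
\|\mathcal Jf-f\|_\infty\le C(\|f'\|_\infty+\|f''\|_\infty)/K^2.
$$

Let $G_Q$ be obtained by applying $\mathcal J$ to $F_Q$ in each coupling. Since $\mathcal J$ has norm one, telescoping gives

$$
\|G_Q-F_Q\|_\infty\le CV/K^2. \tag{4.4}
$$

Write $\mathcal Jf(x)=\sum_{k\le K}\lambda_k(f)x^k$. The Chebyshev coefficients of $\mathcal Jf$ are at most $2\|f\|_\infty$ in modulus. Each $\lambda_k$ is therefore a signed measure of total variation at most $3^{K+1}$.

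*The estimator.* Form $\hat G_Q$ by replacing each monomial $\prod_A\theta_A^{k_A}$ of $G_Q$ with $\prod_AU_{A,k_A}$. Equivalently, $\hat G_Q$ is the integral of $F_Q$ against $\bigotimes_{A\subset Q}\sum_kU_{A,k}\lambda_k$. By Lemma 1, $|\hat G_Q|\le e^{CNV}$. We set $S^\circ=L^{-1}\sum_Q\hat G_Q-\hat u$.

*Bias.* In each group of samples, condition on all spins outside the sets $B_A$, where $A\subset Q$ ranges over the terms of that group's colour. Call the resulting $\sigma$-field $\mathcal G_Q$.

Different groups are independent, and within a group no term meets two of these sets. Given $\mathcal G_Q$, the vectors $(U_{A,k})_k$ for $A\subset Q$ are thus independent, with the conditional laws of Lemma 1. It follows that

$$
\mathbb E[\hat G_Q\mid\mathcal G_Q]=\int F_Q\ d\bigotimes_{A\subset Q}(j_{\theta_A}+e_A).
$$

By Lemma 1 and (4.1), each signed measure $e_A$ has total variation at most

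$$
\delta=K3^{K+1}a^K(1+p_0)^{-D}\le Ce^{-cN}.
$$

Since $V=\Delta N^{2d}$, we obtain

$$
\big|\mathbb E[\hat G_Q\mid\mathcal G_Q]-G_Q(\theta)\big|\le CV\big((1+\delta)^V-1\big)\le CV/N^2. \tag{4.5}
$$

*Fluctuations.* The variable $\zeta_Q=\hat G_Q-\mathbb E[\hat G_Q\mid\mathcal G_Q]$ depends only on spins within distance $C$ of $Q$. For all but $C$ boxes $Q'$, the variable $\zeta_{Q'}$ is therefore $\mathcal G_Q$-measurable, and hence uncorrelated with $\zeta_Q$. Thus

$$
\mathbb E\Big|\frac1L\sum_Q\zeta_Q\Big|\le\frac{e^{CNV}}{\sqrt L}.
$$

Sum (4.4) and (4.5) over the at most $CL/V$ boxes and divide by $L$. Adding (4.3), the last bound and the error of $\hat u$ proves the theorem. $\square$
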